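# A short proof of the universality of the uniadic graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vershik and Zatitskii proved that every aperiodic ergodic automorphism of a Lebesgue space is isomorphic to the adic shift on one fixed graph, the uniadic graph, with a suitable central measure. We prove this by three short explicit constructions. They use no Rokhlin lemma, no prior adic realization, no auxiliary graph and no telescoping. They also use no measure, so they give the Borel version of the theorem at the same time, with no exceptional set.

## 1. Statements

Write $\mathbb N=\{0,1,2,\dots\}$. The **uniadic graph** $UA$ has levels $V_0=\{*\}$ and
$$V_{n+1}=\{\text{words of length 1 or 2 in the alphabet }V_n\}.$$
For each position in a word $w\in V_{n+1}$ there is one edge to $w$ from the letter in that position. The edges into $w$ are ordered from left to right. This is the graph of [VZ1, §4.1], where one-letter words are called copies. An edge is *minimal* if it is the first edge into its endpoint, and *maximal* if it is the last. A sole edge is both.

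Let $P$ be the compact space of infinite paths $p=(e_1,e_2,\dots)$ starting at $*$. Suppose that $e_1,\dots,e_m$ are maximal and $e_{m+1}$ is not. We call $c(p)=m$ the **carry** of $p$. The **adic shift** $Sp$ is the unique path such that

- its first $m$ edges are minimal;
- its $(m+1)$st edge is the successor of $e_{m+1}$ among the edges into the same vertex;
- its later edges are those of $p$.

The map $S$ is a bijection from the paths with a nonmaximal edge onto the paths with a nonminimal edge. Let $P^\circ$ be the set of paths on which all powers $S^k$, $k\in\mathbb Z$, are defined.

For a finite path $\alpha$ from $*$, let $[\alpha]\subset P$ be the set of its extensions. A Borel probability measure $\mu$ on $P$ is **central** if $\mu[\alpha]$ depends only on the endpoint of $\alpha$.

**Theorem A.** *Let $X$ be a measurable space in which some countable family of measurable sets separates points. Let $T:X\to X$ be a bijection without periodic points, with $T$ and $T^{-1}$ measurable. Then there is a measurable injection $f:X\to P^\circ$ such that*
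$$f(Tx)=Sf(x)\qquad\text{for every }x\in X.$$
*For every $T$-invariant probability measure $\nu$, the measure $f_*\nu$ is central.*

**Theorem B (metric universality).** *For every aperiodic automorphism $T$ of a Lebesgue space, ergodic or not, there is a central measure $\mu$ on $P$, concentrated on $P^\circ$, such that $T$ is isomorphic to the adic shift on $(P,\mu)$.*

Theorem B contains the main theorem of [VZ1], Theorem 4 there. Indeed, an ergodic automorphism is either aperiodic or a cyclic permutation of finitely many atoms. The latter case is set aside in [VZ1, §3]; see also Remark 1. Theorem A applies to every separable metric space, so it contains the Borel universality theorem ([VZ1, Theorem 5], [VZ2, Theorem 1]).

## 2. Previous work and what is new

Vershik [V] realized each ergodic automorphism as the adic shift on a graph depending on the automorphism. Vershik and Zatitskii [VZ1] showed that $UA$ always suffices. In [VZ2] they made the embedding independent of the measure, outside a set that is null for all invariant probability measures. These are the simplest proofs of universality that I know. In its fully written form, their argument has five stages (numbering follows the arXiv versions).

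1. Prove a Rokhlin-type lemma that covers almost all of the space by towers of heights 2 and 3 [VZ2, Lemma 2].
2. Iterate it on induced maps, with measure estimates, to obtain a filtration [VZ2, Theorem 2].
3. Colour the filtration so that it separates points [VZ1, Proposition 3].
4. Build an auxiliary graded graph from the coloured filtration [VZ1, Propositions 1 and 2].
5. Insert intermediate levels, by induction on the number of edges, to identify that graph with a telescoping of a subgraph of $UA$ [VZ1, Proposition 4].

**The new contribution is the proof.** It works with a single integer-valued function on $X$, which becomes the carry $c\circ f$. Lemma 1 shows that one simple order condition makes a function the carry of an equivariant map into $P^\circ$. A one-line deletion rule then replaces stages 1 and 2 (Lemma 2). Because the condition involves only the order of the values, the function can be made to separate orbits and points by writing data in its binary digits. This replaces stages 3 and 5 (Lemma 3).

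The proof of Theorem A quotes no result. The deduction of Theorem B uses only standard facts about Lebesgue and Borel spaces.

The absence of an exceptional set improves the statement in [VZ2], but I regard it as a by-product. Everywhere-defined adic models of aperiodic Borel automorphisms, on diagrams depending on the automorphism, are due to Bezuglyi, Dooley and Kwiatkowski [BDK, §4], who also observe that the levels can be taken finite.

Several ingredients have precedents.

- The order condition is known in graph theory as a vertex ranking or ordered colouring [KMS].
- Reading a path from nested blocks, as in Lemma 1, is the usual construction of [V, VZ1].
- The deletion rule is the pairing rule of randomized list contraction [MR] and of recompression [J], here driven by a separating sequence of sets.
- Orbits with a distinguished point are treated separately, as in the Slaman–Steel marker lemma (see [KM]).
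- Recording orbit names at sparse markers is the classical device for constructing countable generators (see [W]). Spending extra levels to tell colours apart is the idea behind stage 5.

## 3. The proof

Let $X$ and $T$ be as in Theorem A. Each orbit is ordered like $\mathbb Z$, with $Tx$ immediately after $x$. List the sets of a countable separating family and their complements as $U_0,U_1,\dots$, repeating each infinitely often. Then
$$\text{if }x\ne y,\text{ there are arbitrarily large }n\text{ with }x\in U_n\text{ and }y\notin U_n. \tag{1}$$

**Definition.** A **ranking** is a measurable function $r:X\to\mathbb N$ such that, between any two distinct points of an orbit with the same value of $r$, there is a point with a larger value.

### A ranking gives a map to the graph

**Lemma 1.** *Let $r$ be a ranking.*

*(a) Among any $2^n$ consecutive points of an orbit, there is one with $r\ge n$.*

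*(b) There is a measurable map $f:X\to P^\circ$ with $f\circ T=S\circ f$ and $c\circ f=r$.*

*Proof.* Put a wall of height $r(x)$ between $x$ and $Tx$. The walls of height at least $n$ cut the orbits into intervals, which we call *$n$-blocks*. The $0$-blocks are single points. The walls inside an $(n+1)$-block have height at most $n$, so by the ranking property at most one of them has height $n$. Thus **every $(n+1)$-block consists of one or two $n$-blocks.** By induction, an $n$-block has at most $2^n$ points, and so at most $2^n-1$ inner walls. This proves (a).

Give each $n$-block a *shape* in $V_n$. A $0$-block has shape $*$. The shape of an $(n+1)$-block is the word formed by the shapes of its $n$-blocks, in order. The inclusion of an $n$-block in an $(n+1)$-block specifies a position in this word, and hence an edge of $UA$. The nested blocks containing $x$ therefore specify a path $f(x)$. Its first $n$ edges depend only on the values $r(T^jx)$ with $|j|\le 2^n$, so $f$ is measurable.

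Fix $x$ and let $m=r(x)$.

- For $n\le m$, the point $x$ is last in its $n$-block, and $Tx$ is first in its $n$-block. So the first $m$ edges of $f(x)$ are maximal, and the first $m$ edges of $f(Tx)$ are minimal.
- The $m$-blocks of $x$ and $Tx$ are the first and second parts of one $(m+1)$-block. So the $(m+1)$st edges of $f(x)$ and $f(Tx)$ are the first and second edges into one vertex.
- For $n>m$, the points $x$ and $Tx$ have the same $n$-block. So all later edges agree.

These statements say that $c(f(x))=m$ and $f(Tx)=Sf(x)$. Since $T$ is invertible, $f(x)\in P^\circ$. ∎

### Rankings exist

**Lemma 2.** *There is a ranking $h$.*

*Proof.* We delete points in rounds and let $h$ be the time of deletion. Put $A_0=X$. Suppose that $A_n$ is measurable and every forward orbit visits it infinitely often. For $x\in A_n$, let $T_nx$ be the next point of $A_n$ after $x$ in its orbit. The map $T_n$ is measurable. Define
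$$D_n=\{x\in A_n:\ x\in U_n,\ T_nx\notin U_n\},\qquad A_{n+1}=A_n\setminus D_n .$$
Since $D_n\subset U_n$,
$$x\in D_n\ \Longrightarrow\ T_nx\in A_{n+1}. \tag{2}$$
So every forward orbit visits the measurable set $A_{n+1}$ infinitely often, and the construction continues. Let $A=\bigcap_n A_n$.

*On the orbits that miss $A$,* put $h=n$ on $D_n$. Suppose that $x$ precedes $y$ in such an orbit and both lie in $D_n$. By (2), the point $T_nx$ lies strictly between them and $h(T_nx)>n$. This is the ranking property.

*Every other orbit contains exactly one point of $A$.* Otherwise, choose $x,y\in A$ in one orbit, with $x$ before $y$ and no point of $A$ between them. The finitely many points between them are eventually deleted, so $T_nx=y$ for all large $n$. By (1), $x\in D_n$ for some $n$. This contradicts $x\in A$.

On these remaining orbits, put
$$h(T^kz)=v_2(3k+1)\qquad(z\in A,\ k\in\mathbb Z),$$
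where $v_2(a)$ is the exponent of $2$ in the nonzero integer $a$. Suppose that $j<k$ and $v_2(3j+1)=v_2(3k+1)=n$. Then $2^{n+1}$ divides $k-j$, so $l=j+2^n$ lies strictly between $j$ and $k$. Moreover, $3l+1=(3j+1)+3\cdot2^n$ is divisible by $2^{n+1}$. So the ranking property holds here too.

Finally, $h$ is measurable because all the sets $D_n$ and $T^kA$ are measurable. ∎

### A ranking can record the point

**Lemma 3.** *There is a ranking $r$ such that the sequence $(r(T^jx))_{j\ge0}$ determines $x$.*

*Proof.* Take $h$ from Lemma 2. If $h(x)=n$, let $r(x)$ be the integer whose binary expansion is the digit $1$ followed by the digits
$$\mathbf 1_{U_i}(T^{-j}x),\qquad 0\le i\le n,\quad 0\le j<2^n,$$
in lexicographic order of $(i,j)$. The function $r$ is measurable. The number of digits, $1+(n+1)2^n$, is strictly increasing in $n$, so
$$h(x)<h(y)\ \Longrightarrow\ r(x)<r(y).$$
Two points of an orbit with equal $r$ therefore have equal $h$. Between them is a point with larger $h$, and hence with larger $r$. Thus $r$ is a ranking.

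Suppose that $r(T^jx)=r(T^jy)$ for all $j\ge0$, and fix $i$. By Lemma 1(a) applied to $h$, there is $j$ with $0\le j<2^i$ and $h(T^jx)\ge i$. The number $r(T^jx)=r(T^jy)$ then has a digit indexed by $(i,j)$. This digit equals both $\mathbf 1_{U_i}(x)$ and $\mathbf 1_{U_i}(y)$. Since $i$ was arbitrary, $x=y$. ∎

### Conclusion

*Proof of Theorem A.* Apply Lemma 1(b) to the ranking $r$ of Lemma 3. The resulting map $f$ is measurable and satisfies $f\circ T=S\circ f$. It is injective, because
$$r(T^jx)=c(S^jf(x))$$
and these numbers determine $x$.

Let $\nu$ be $T$-invariant. Order the finite paths from $*$ to a given vertex by the last edge at which they differ. If $\beta$ immediately follows $\alpha$ in this order, then $S$ maps $[\alpha]$ onto $[\beta]$, by its definition. Since $S$ is injective, $f(x)\in[\alpha]$ if and only if $f(Tx)\in[\beta]$. Hence $f_*\nu[\alpha]=f_*\nu[\beta]$. All cylinders with the same endpoint thus have the same measure, so $f_*\nu$ is central. ∎

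*Proof of Theorem B.* After discarding a null set, we may regard $T$ as a Borel automorphism, without periodic points, of a standard Borel space $X$ with invariant probability measure $\nu$. Take $f$ from Theorem A and put $\mu=f_*\nu$. This measure is central and concentrated on $P^\circ$.

By the Lusin–Souslin theorem, an injective Borel map between standard Borel spaces has Borel image and is a Borel isomorphism onto that image [K, Corollary 15.2]. So $f$ is an isomorphism from $(X,\nu,T)$ to $(P,\mu,S)$. ∎

## 4. Remarks

**1. Finite cycles.** The adic shift moves each path strictly forward in the order by last differing edge, so it has no periodic points. Aperiodicity is therefore necessary in both theorems.

One may instead adopt the convention that $S$ sends the last path of a finite tail class to the first. Then a cycle of length $q$ is also realized. Put $u_0=w_0=*$, $u_{n+1}=(u_n)$ and $w_{n+1}=(w_n,u_n)$. Exactly $q$ paths lead from $*$ to $w_{q-1}$. Continue each through one-letter words forever and give it mass $1/q$. This measure is central, and $S$ permutes its atoms cyclically.

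**2. Combinatorial definiteness.** The proof also gives Theorem 2 and Corollary 1 of [VZ1]: every aperiodic automorphism has a combinatorially definite basic filtration. Let $\xi_n$ be the partition into $n$-blocks for the ranking of Lemma 3. Its elements are orbit intervals of at most $2^n$ points, and their conditional measures are uniform by invariance. The blocks containing $x$ exhaust its orbit, since every wall has finite height. So $(\xi_n)$ is a basic filtration for $T$. The ordered trees of these blocks, with the leaf $x$ marked, determine $f(x)$ and hence $x$. This is the definition of combinatorial definiteness.
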